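\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\tg}{\mathrm{t}}
\newcommand{\nr}{\mathrm{n}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\Cur}{\mathcal{C}}
\newcommand{\Lor}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sol}{Sol}

\title{On the Classification of Maxwell Fields on Spacetimes\\ with Timelike Boundary: a Short Proof}
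\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dappiaggi, Drago and Longhi classified the gauge classes of Maxwell $k$-forms on a globally hyperbolic spacetime with timelike boundary, under $\delta\dd$-tangential or $\delta\dd$-normal boundary conditions, assuming that the wave operator has advanced and retarded Green operators. We give a short proof of their theorem which covers both boundary conditions and both choices of support at once. First we deduce from the identity $\Box=\dd\delta+\delta\dd$ that a conserved current has a retarded and an advanced potential, each unique up to gauge. The classification and its compatibility with the presymplectic forms then follow by cutting in time. No extension of boundary data, exact sequence for $\Box$ or commutation rule for the propagators is needed. Next we recover the optimality of the linear observables and the non-trivial center of their algebra. In an appendix, on which the proof does not depend, we derive the existence of the assumed Green operators on every such spacetime from a theorem of Ginoux and Murro.
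\end{abstract}

\section{Introduction}

On a globally hyperbolic spacetime with empty boundary, the solutions of Maxwell's equation $\delta\dd A=0$ modulo gauge are parametrized by conserved currents modulo the equation of motion. The parametrization is given by the causal propagator $G$ of the D'Alembert--de Rham operator $\Box$, and it underlies the algebraic quantization of the vector potential \cite{Dimock,Pfenning,HS,SDH,Benini}. The usual proof fixes the Lorenz gauge, solves the wave equation by means of $G$, and tracks the constraint and the residual gauge freedom by commuting $G$ with $\dd$ and $\delta$.

Dappiaggi, Drago and Longhi \cite{DDL} extended this theorem to the globally hyperbolic spacetimes with timelike boundary of \cite{AFS}. They impose either $\tg A=0$ or $\nr\dd A=0$, where $\tg$ and $\nr$ are the tangential and the normal trace. Assuming that $\Box$ has Green operators for the matching boundary conditions, they prove that the Lorenz gauge can be attained, that $G$ classifies the gauge classes of solutions, and that it preserves the presymplectic forms \cite[Props.~30, 31, 33--35]{DDL}.\footnote{Numbers refer to the revised arXiv version of \cite{DDL}.} Together these statements form Theorem \ref{Thm:main} below.

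Their proof takes the usual route, which becomes long because $G$ no longer commutes with both $\dd$ and $\delta$. It requires the construction of forms with prescribed boundary data, a description of the boundary conditions on each Cauchy surface, exact sequences for $\Box$, and commutation rules with correction terms \cite[Rem.~7, Lem.~50, Prop.~20, Lem.~23, Cor.~24]{DDL}. Injectivity in degree $k$ rests on surjectivity in degree $k-1$, and the two boundary conditions are handled separately.

Here we dispense with all of these steps by postponing the subtraction $G=G^+-G^-$ until the end. On forms with past or future compact support $\Box$ is invertible, and the identity $\Box u=\dd\delta u+\delta\dd u$ serves as a Hodge decomposition whose summands satisfy the right boundary conditions automatically. It shows in a few lines that $G^\pm$ invert the Maxwell operator itself, up to gauge. Surjectivity of $G$ then comes from cutting a solution in time, and injectivity from cutting a gauge parameter. Besides the hypothesis of \cite{DDL}, the proof uses only Stokes' formula and the causal geometry of \cite{AFS}.

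Several of the ideas are borrowed. Cutting in time is the standard device for normally hyperbolic operators \cite[Sec.~3.4]{BGP}, and Lemma \ref{Lem:inverse} adapts B\"ar's extension of Green operators \cite{Baer}. For empty boundary, retarded potentials of conserved currents are classical \cite{Pfenning,SDH}, and the principle that a gauge theory is governed by exactness with one-sided supports appears in the work of Khavkine \cite{Kh1,Kh2} and of Benini, Musante and Schenkel \cite{BMS}. The last paper is the closest to ours in method. Encoding a boundary condition by one domain for $\dd$ and one for $\delta$ is familiar from Riemannian Hodge theory \cite{BL,Schwarz}. Our contribution is to observe that, once these ideas are combined, the analysis at the boundary reduces to Lemma \ref{Lem:Hodge}.

Among the later works with a timelike boundary, Drago, Ginoux and Murro \cite{DGM} treat the Faraday tensor as a constrained symmetric hyperbolic system. Potentials of degree one with edge mode boundary conditions are studied in \cite[App.~B]{FJR} on ultrastatic backgrounds, and in \cite[App.~B]{JNR} on general ones. For wave operators see also \cite{CS,CDJ}. We know of no other proof of the theorem of \cite{DDL} in its full generality.

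\medskip
\noindent We proceed as follows. Section \ref{Sec:data} fixes the geometry and the classes of supports. In Subsection \ref{Sec:wave} we invert $\Box$, and in Subsection \ref{Sec:Maxwell} we prove the main theorem. The remainder is supplementary. Subsection \ref{Sec:obs} derives the results of \cite{DDL} on observables, with the help of the duality recalled in Appendix \ref{App:duality}. Appendix \ref{App:existence} shows that the hypothesis on the Green operators, verified in \cite{DDL} for ultrastatic spacetimes of bounded geometry, always holds.

\section{Geometric Setting}\label{Sec:data}

Let $(M,g)$ be a connected, oriented and time-oriented Lorentzian manifold of dimension $m\geq2$ with timelike boundary, and let $\nu$ be the outward unit normal. We suppose that $M$ is globally hyperbolic: it has no closed causal curves and all sets $J^+(p)\cap J^-(q)$ are compact. Causal curves are understood as in \cite{AFS}.

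\begin{theorem}[{\cite[Thm.~1.1]{AFS}}]\label{Thm:AFS}
There is a splitting $M=\mathbb{R}\times\Sigma$, $g=-\beta\,\dd\tau^2+h_\tau$, where $\tau$ is a Cauchy temporal function with $\nu(\tau)=0$ on $\partial M$.
\end{theorem}

We use the standard facts that, for $K$ compact and $s\in\mathbb{R}$, the sets $J^\pm(K)$ are closed and the sets $J^\pm(K)\cap\{\pm\tau\leq s\}$ are compact.\footnote{The reasons are the same as for empty boundary, with the causality theory of \cite[Secs.~2--3]{AFS}. The causal relation is closed. Moreover, a sequence in $J^+(K)\cap\{\tau\leq s\}$ leaving every compact set would yield, as a limit curve, a future inextendible causal curve on which $\tau$ is bounded.} In particular $J^+(K)\cap J^-(K')$ is compact if $K$ and $K'$ are. We fix a smooth function $\eta=\eta(\tau)$ which equals $0$ for $\tau\leq0$ and $1$ for $\tau\geq1$.

Let $\Omega=\bigoplus_k\Omega^k(M)$ denote the real forms, smooth up to the boundary. On any space of forms a superscript gives the degree and a subscript restricts the support, $\cc$ standing for compact.

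\begin{definition}
A closed set $Z\subseteq M$ is \emph{past compact} (pc), resp.\ \emph{future compact} (fc), if $Z\cap J^-(K)$, resp.\ $Z\cap J^+(K)$, is compact for all compact $K$. It is \emph{timelike compact} (tc) if it is both. It is \emph{strictly past compact} (spc), \emph{strictly future compact} (sfc) or \emph{spacelike compact} (sc) if, for some compact $K$, it lies in $J^+(K)$, $J^-(K)$ or $J^+(K)\cup J^-(K)$ respectively.
\end{definition}

To treat arbitrary and spacelike compact solutions together, we let
\begin{equation}\label{Eq:choices}
(\Omega_+,\Omega_-,\Omega_0,\Omega_*)\quad\text{stand for}\quad
(\Omega_{\mathrm{pc}},\Omega_{\mathrm{fc}},\Omega_{\mathrm{tc}},\Omega)
\quad\text{or}\quad
(\Omega_{\mathrm{spc}},\Omega_{\mathrm{sfc}},\Omega_{\cc},\Omega_{\mathrm{sc}})\,.
\end{equation}
In either case the above facts give
\begin{equation}\label{Eq:supports}
\Omega_+\cap\Omega_-=\Omega_0\,,\qquad\Omega_\pm\subseteq\Omega_*\,,\qquad
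\eta\,\Omega_*\subseteq\Omega_+\,,\qquad(1-\eta)\,\Omega_*\subseteq\Omega_-\,.
\end{equation}

Set $(\alpha,\omega)\doteq\int_M\alpha\wedge\star\omega$ for forms of equal degree whose supports have compact intersection. Let $\delta$ be the formal adjoint of $\dd$ and let $\Box\doteq\dd\delta+\delta\dd$. We write $\tg\omega$ for the pull-back of $\omega$ to $\partial M$ and $\nr\omega\doteq\tg(\nu\lrcorner\,\omega)$. The kernels of these two maps are $\Omega_\tg$ and $\Omega_\nr$, and $\star$ exchanges them. Stokes' formula reads
\begin{equation}\label{Eq:Stokes}
(\dd\alpha,\omega)-(\alpha,\delta\omega)=(\tg\alpha,\nr\omega)_{\partial M}\,.
\end{equation}

\section{Maxwell's Equations with Boundary Conditions}

The boundary term in \eqref{Eq:Stokes} can be removed by restricting either the domain of $\dd$ or that of $\delta$. These two options produce all the spaces considered in \cite{DDL} for the Maxwell operator.

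\begin{definition}
Let $(\X,\Y)\doteq(\Omega_\tg,\Omega)$ in the \emph{tangential} case and $(\X,\Y)\doteq(\Omega,\Omega_\nr)$ in the \emph{normal} case. The \emph{potentials}, the \emph{conserved currents} and the \emph{domain of $\Box$} are
\[
\Pot\doteq\{A\in\X\mid\dd A\in\Y\}\,,\qquad
\Cur\doteq\{j\in\Y\mid\delta j=0\}\,,\qquad
\W\doteq\{u\in\X\cap\Y\mid\dd u\in\Y,\ \delta u\in\X\}\,.
\]
\end{definition}

\noindent Explicitly, they are cut out by the following conditions.
\begin{center}
\begin{tabular}{l|ccc}
 & $\Pot$ & $\Cur$ & $\W$\\ \hline
tangential & $\tg A=0$ & $\delta j=0$ & $\tg u=0,\ \tg\delta u=0$\\
normal & $\nr\dd A=0$ & $\delta j=0,\ \nr j=0$ & $\nr u=0,\ \nr\dd u=0$
\end{tabular}
\end{center}
Thus $\W$ is the space called $\Omega_\parallel$, resp.\ $\Omega_\perp$, in \cite{DDL}. The main proof uses only three properties of $\X$ and $\Y$:
\begin{gather}
\dd\X\subseteq\X\,,\quad\delta\Y\subseteq\Y\,,\qquad\text{whence}\quad\dd\X\subseteq\Pot\,,\quad\delta\Y\subseteq\Cur\,;\label{Eq:B1}\\
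(\dd\alpha,\omega)=(\alpha,\delta\omega)\quad\text{for }\alpha\in\X,\ \omega\in\Y\text{ with }\supp\alpha\cap\supp\omega\text{ compact}\,;\label{Eq:B2}\\
\eta\X\subseteq\X\,,\quad\eta\Y\subseteq\Y\,,\quad\dd\eta\wedge\Y\subseteq\Y\,.\label{Eq:B3}
\end{gather}
The first holds because $\dd$ commutes with pull-backs and $\delta=\pm\star\dd\,\star$. The second is \eqref{Eq:Stokes}, and the third follows from $\nu\lrcorner\,\dd\eta=0$.

\subsection{On the inverses of the wave operator}\label{Sec:wave}

If the supports of $u,v\in\W^k$ have compact intersection, \eqref{Eq:B2} gives
\begin{equation}\label{Eq:Green}
(\Box u,v)=(\dd u,\dd v)+(\delta u,\delta v)=(u,\Box v)\,.
\end{equation}
Throughout this section we make the following hypothesis, which is a part of \cite[Assumption 16]{DDL}. By Proposition \ref{Prop:existence} it is always satisfied.

\begin{assumption}\label{Ass}
For all $k$ there are linear maps $G^\pm\colon\Omega^k_\cc\to\W^k$ with $\Box G^\pm\phi=\phi$ and $\supp G^\pm\phi\subseteq J^\pm(\supp\phi)$.
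\end{assumption}

\begin{lemma}\label{Lem:inverse}
The maps $\Box\colon\W_\pm\to\Omega_\pm$ are bijective, and $\Box\colon\W_*\to\Omega_*$ is surjective.
\end{lemma}

\begin{proof}
The second claim follows from the first, since $\Omega_*=\Omega_++\Omega_-$. By time reversal we need only consider the upper sign. If $u\in\W_+$ and $\Box u=0$, then $\supp u$ is past compact, so \eqref{Eq:Green} gives $(u,\phi)=(u,\Box G^-\phi)=(\Box u,G^-\phi)=0$ for all $\phi\in\Omega_\cc$. Hence $u=0$.

Given $\omega\in\Omega_+$ with support $Z$, take a locally finite partition of unity $(\rho_i)$ with compact supports and put $u\doteq\sum_iG^+(\rho_i\omega)$. The support of the $i$-th term can meet a compact set $K$ only if $\supp\rho_i$ meets the compact set $K'\doteq Z\cap J^-(K)$. Thus the sum is locally finite, $u\in\W$, $\Box u=\omega$ and $\supp u\subseteq J^+(Z)$. This support is past compact, because $J^+(Z)\cap J^-(K)\subseteq J^+(K')\cap J^-(K)$, and it is strictly past compact if $Z$ is.
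\end{proof}

The inverses extend $G^\pm$, and we keep these symbols for them. The \emph{causal propagator} is $G\doteq G^+-G^-\colon\Omega_0\to\W_*$. For $\phi,\psi\in\Omega^k_\cc$, \eqref{Eq:Green} yields $(\phi,G^\pm\psi)=(\Box G^\mp\phi,G^\pm\psi)=(G^\mp\phi,\psi)$, so that
\begin{equation}\label{Eq:skew}
(\phi,G\psi)=-(G\phi,\psi)\,.
\end{equation}

\subsection{On the kernel of the Maxwell operator}\label{Sec:Maxwell}

We can now introduce the two spaces which are to be compared.

\begin{definition}
A \emph{solution} is a potential $A\in\Pot$ with $\delta\dd A=0$. For $0\leq k\leq m$ we set
\[
\Sol_*\doteq\frac{\{A\in\Pot^k_*\mid\delta\dd A=0\}}{\dd\X^{k-1}_*}\,,\qquad
\mathcal{O}_0\doteq\frac{\Cur^k_0}{\delta\dd\Pot^k_0}\,.
\]
According to the choice in \eqref{Eq:choices}, these are written $\Sol,\mathcal{O}_{\mathrm{tc}}$ or $\Sol_{\mathrm{sc}},\mathcal{O}_\cc$.
\end{definition}

The potentials in \emph{Lorenz gauge} are the elements of
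\[
\Lor\doteq\Pot\cap\Cur=\{u\in\W\mid\delta u=0\}\,,
\]
and on this space $\Box=\delta\dd$. The next lemma produces such potentials in two ways.

\begin{lemma}\label{Lem:Hodge}
Let $u\in\W$.
\begin{enumerate}[(a)]
\item If $\Box u=A\in\Pot$, then $A-\dd\delta u\in\Lor$.
\item If $\Box u=j\in\Cur$, then $\delta u$ is a solution and lies in $\Lor$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\delta u\in\X$ and $u,\dd u\in\Y$, \eqref{Eq:B1} gives $\dd\delta u\in\Pot$ and $\delta u,\delta\dd u\in\Cur$. In case (a), the left side of $A-\dd\delta u=\delta\dd u$ lies in $\Pot$ and the right side in $\Cur$. In case (b), $\dd\delta u=j-\delta\dd u\in\Cur$, which says that $\delta u\in\Pot$ and $\delta\dd(\delta u)=0$.
\end{proof}

\noindent It follows that $G^\pm$ invert the Maxwell operator up to gauge.

\begin{proposition}\label{Prop:retarded}
For all $j\in\Cur_\pm$ and $A\in\Pot_\pm$,
\begin{gather}
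G^\pm j\in\Lor_\pm\,,\qquad\delta\dd G^\pm j=j\,,\label{Eq:right}\\
A-G^\pm\delta\dd A\in\dd\X_\pm\,.\label{Eq:left}
\end{gather}
\end{proposition}

\begin{proof}
By Lemma \ref{Lem:Hodge}(b), $\delta G^\pm j$ lies in $\W_\pm$ and is annihilated by $\Box$. By Lemma \ref{Lem:inverse} it vanishes, which gives \eqref{Eq:right}. By Lemma \ref{Lem:Hodge}(a), $A'\doteq A-\dd\delta G^\pm A$ lies in $\Lor_\pm$. Hence $\Box A'=\delta\dd A$, that is, $A'=G^\pm\delta\dd A$. As $\delta G^\pm A\in\X_\pm$, this gives \eqref{Eq:left}.
\end{proof}

\noindent We come to the main theorem. By a \emph{splitting} of a potential we mean a decomposition $A=A^++A^-$ with $A^\pm\in\Pot_\pm$.

\begin{theorem}\label{Thm:main}
For both boundary conditions, both choices in \eqref{Eq:choices} and all $0\leq k\leq m$:
\begin{enumerate}
\item Every class in $\Sol_*$ has a representative $A\in\W_*$ with $\Box A=0$ and $\delta A=0$. Any such representative has a splitting.
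\item The causal propagator induces an isomorphism
\[
G\colon\mathcal{O}_0\to\Sol_*\,,\qquad[j]\mapsto[Gj]\,.
\]
Its inverse is $[A]\mapsto[\delta\dd A^+]$, for any splitting of any representative which has one.
\item The formulas $\widetilde G([j_1],[j_2])\doteq(j_1,Gj_2)$ and $\sigma([A_1],[A_2])\doteq(\delta\dd A_1^+,A_2)$ define antisymmetric bilinear forms on $\mathcal{O}_\cc$ and on $\Sol_{\mathrm{sc}}$, and $G$ carries the first to the second.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1.} By Lemma \ref{Lem:inverse}, any representative can be written as $\Box u$ with $u\in\W_*$. By Lemma \ref{Lem:Hodge}(a), subtracting $\dd\delta u\in\dd\X_*$ gives a representative $A\in\Lor_*$, and then $\Box A=\delta\dd A=0$. For $A\in\Lor_*$, \eqref{Eq:B3} shows that $\eta A\in\X$ and $\dd(\eta A)=\dd\eta\wedge A+\eta\,\dd A\in\Y$. So $A=\eta A+(1-\eta)A$ is a splitting.

\smallskip
\noindent\emph{2.} If $j\in\Cur_0$, then $Gj\in\Lor_*$ is a solution by \eqref{Eq:right}. Conversely, let $A=A^++A^-$ be a splitting of a solution. Then $j\doteq\delta\dd A^+=-\delta\dd A^-$ lies in $\Cur_+\cap\Cur_-=\Cur_0$, and \eqref{Eq:left} gives
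\begin{equation}\label{Eq:key}
A-Gj=(A^+-G^+\delta\dd A^+)+(A^--G^-\delta\dd A^-)\in\dd\X_*\,.
\end{equation}
Taking $A^\pm=\pm B$ with $B\in\Pot_0$, we find $G\delta\dd B\in\dd\X_*$, so $G$ descends to the quotients. By item 1, \eqref{Eq:key} also shows that the induced map is onto, with $[\delta\dd A^+]$ a preimage of $[A]$. Finally, if $j\in\Cur_0$ and $Gj=\dd\chi$ with $\chi\in\X_*$, then
\[
B\doteq G^+j-\dd(\eta\chi)=G^-j+\dd\big((1-\eta)\chi\big)
\]
lies in $\Pot_+\cap\Pot_-=\Pot_0$, and $\delta\dd B=j$ by \eqref{Eq:right}. Thus the map is injective.

\smallskip
\noindent\emph{3.} Let $j\in\Cur_\cc$, $\chi\in\X$, $B\in\Pot_\cc$, and let $A$ be a solution. By \eqref{Eq:B2},
\[
(j,\dd\chi)=(\delta j,\chi)=0\,,\qquad(\delta\dd B,A)=(\dd B,\dd A)=(B,\delta\dd A)=0\,.
\]
Hence $(j,A)$ descends to a pairing of $\mathcal{O}_\cc$ with $\Sol$, and with $\Sol_{\mathrm{sc}}$. By item 2, $\widetilde G=(\,\cdot\,,G\,\cdot\,)$ and $\sigma=(G^{-1}\,\cdot\,,\,\cdot\,)$ in terms of this pairing. So both forms are well defined and they correspond under $G$. They are antisymmetric by \eqref{Eq:skew}.
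\end{proof}

\begin{remark}
The residual gauge freedom of \cite[Rem.~32]{DDL} can be read off at once. For $\chi\in\X_*$, the condition $\dd\chi\in\Lor$ says that $\chi$ is a solution. By item 1 we may then take $\chi\in\Lor_*$ without changing $\dd\chi$. Hence $\Sol_*\simeq\mathcal{S}^k/\dd\mathcal{S}^{k-1}$, where $\mathcal{S}\doteq\Lor_*\cap\ker\Box$.
\end{remark}

\begin{remark}
We have used uniqueness for $\Box$ only within $\W$. The stronger assertion in \cite[Rem.~22]{DDL}, that $\Box$ is injective on $\Omega_{\mathrm{tc}}$ without any boundary condition, does not hold. On the cylinder $\{|x|\leq1\}$ in Minkowski spacetime, the plane wave $\varphi(\tau-x_1)$ has compact support for every $\varphi\in C^\infty_\cc(\mathbb{R})$.
\end{remark}

\subsection{The observables and their algebra}\label{Sec:obs}

The pairing constructed above makes $\mathcal{O}_\cc$ a space of linear observables on $\Sol$. We show that it is optimal in the sense of \cite{Benini}, as stated in \cite[Prop.~40]{DDL}. In this subsection we suppose, as in \cite{DDL}, that $M$ has a finite good cover.

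\begin{proposition}\label{Prop:optimal}
For both boundary conditions:
\begin{enumerate}
\item A class in $\Sol$ which pairs to zero with $\mathcal{O}_\cc$ vanishes.
\item A class in $\mathcal{O}_\cc$ which pairs to zero with $\Sol$ vanishes.
\item The radical of $\sigma$ is $(\Omega^k_{\mathrm{sc}}\cap\dd\X^{k-1})/\dd\X^{k-1}_{\mathrm{sc}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{Eq:B2} and Corollary \ref{Cor:duality}(a), a solution is orthogonal to $\Cur^k_\cc$ exactly when it lies in $\dd\X$. This proves item 1, and also item 3, because $\sigma([Gj],[A])=(j,A)$ and $G$ is onto.

For item 2, let $j\in\Cur^k_\cc$ be orthogonal to all solutions. If $\phi\in\Omega_\cc^{k+1}$ is supported in the interior of $M$, then $G\delta\phi$ is a solution, so $(\dd Gj,\phi)=-(j,G\delta\phi)=0$. Therefore $F\doteq\dd G^+j=\dd G^-j$ has compact support. Moreover $F\in\X\cap\Y$, $\dd F=0$ and $\delta F=j$. Write an arbitrary $\omega\in\Cur^{k+1}$ as $\Box u$ with $u\in\W$. By Lemma \ref{Lem:Hodge}(b), $\delta u$ is a solution, whence
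\[
(F,\omega)=(F,\dd\delta u)+(F,\delta\dd u)=(j,\delta u)+(\dd F,\dd u)=0\,.
\]
Corollary \ref{Cor:duality}(b) gives $F=\dd B$ with $B\in\X_\cc$. Then $B\in\Pot_\cc$ and $j=\delta\dd B$.
\end{proof}

\begin{remark}
The argument for item 2 in \cite{DDL} tests $j$ against spacelike compact solutions only. This places $[Gj]$ in the radical of $\sigma$, which need not vanish. The solutions $\delta u$ used above, whose support is unrestricted, supply the missing step.
\end{remark}

The \emph{algebra of observables} $\mathcal{A}$ is the complex unital $*$-algebra generated by Hermitian elements $\Phi(a)$, linear in $a\in\mathcal{O}_\cc$, subject to $[\Phi(a),\Phi(a')]=i\widetilde G(a,a')\mathbb{I}$. We recover the conclusion of \cite[Cor.~41]{DDL} on its center.

\begin{corollary}
If $\Omega^k_{\mathrm{sc}}\cap\dd\X^{k-1}\neq\dd\X^{k-1}_{\mathrm{sc}}$, then $\mathcal{A}$ has a non-trivial center.
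\end{corollary}

\begin{proof}
By Theorem \ref{Thm:main} and Proposition \ref{Prop:optimal}, the radical of $\widetilde G$ contains some $a\neq0$, and $\Phi(a)$ is central. It is not a multiple of $\mathbb{I}$, since the ordered monomials in a basis of $\mathcal{O}_\cc$ form a basis of $\mathcal{A}$ by the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\begin{example}
Let $k=1$ and let $M=\mathbb{R}\times\Sigma$ be a flat product. Take $\Sigma=[0,\infty)\times\mathbb{T}^2$ in the tangential case and $\Sigma=\mathbb{R}\times\mathbb{D}$ in the normal case, where $\mathbb{D}$ is a closed disc. Let $\chi$ depend only on the first coordinate $x$ of $\Sigma$, with $\chi=0$ for $x\leq1$ and $\chi=1$ for $x\geq2$. Then $\dd\chi\in\Omega_{\mathrm{sc}}\cap\dd\X$, but none of its primitives $\chi+\mathrm{const}$ lies in $\X_{\mathrm{sc}}$. So the center is non-trivial.
\end{example}

\appendix

\section{Existence of fundamental solutions on arbitrary backgrounds}\label{App:existence}

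We verify Assumption \ref{Ass} with the following special case of \cite[Thms.~1.2, 3.2 and Prop.~3.3]{GM}.

\begin{theorem}[Ginoux--Murro]\label{Thm:GM}
Let $S$ be a first order operator, with principal symbol $\mathsf{s}$, on a Euclidean vector bundle $E\to M$, and let $\mathsf{B}\subset E|_{\partial M}$ be a smooth subbundle of half the rank. Suppose that
\begin{enumerate}[(i)]
\item $\mathsf{s}(\zeta)$ is symmetric for all covectors $\zeta$, and positive definite if $\zeta$ is timelike with $\zeta(\partial_\tau)>0$;
\item $\mathsf{s}(\nu^\flat)$ is invertible and its quadratic form vanishes on $\mathsf{B}$.
\end{enumerate}
Then, for each $\psi\in\Gamma_\cc(E)$ and each sign, there is a unique smooth section $\Psi$ with $S\Psi=\psi$, $\Psi|_{\partial M}\in\mathsf{B}$ and $\supp\Psi\subseteq J^\pm(\supp\psi)$.
\end{theorem}

Indeed, (ii) forces $\mathsf{s}(\nu^\flat)$ to have as many positive as negative eigenvalues, so $\mathsf{B}$ is future and past admissible in the sense of \cite{GM}. One prescribes zero data on a level set of $\tau$ before, resp.\ after, $\supp\psi$. The compatibility conditions are then trivially met, and the energy estimate on causal cones gives the bound on the support.

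In \cite{DGM} the results of \cite{GM} are applied to a Faraday tensor of fixed degree, for which there are constraints and the boundary is characteristic. Both features disappear if $\dd+\delta$ acts on all degrees together, as in the extended Maxwell system of \cite{PTW}. The Robin conditions of \cite[Prop.~48]{DDL} can be included at little cost, with no restriction on the sign or the time dependence of their coefficient.

\begin{proposition}\label{Prop:existence}
Let $f\in C^\infty(\partial M)$ and impose either $\tg u=0$, $\tg\delta u=f\nr u$ or $\nr u=0$, $\nr\dd u=f\tg u$. For each $\phi\in\Omega^k_\cc$ and each sign, $\Box u=\phi$ has a unique solution $u\in\Omega^k$ which obeys the boundary condition and is supported in $J^\pm(\supp\phi)$. In particular, taking $f=0$, Assumption \ref{Ass} holds.
\end{proposition}

\begin{proof}
We work on the full exterior bundle $\Lambda$. For a covector $\zeta$ write $\varepsilon_\zeta\doteq\zeta\wedge{}$ and $\iota_\zeta\doteq\zeta^\sharp\lrcorner\,$. The operator $D\doteq\dd+\delta$ satisfies $D^2=\Box$. Its symbol is $\gamma_\zeta\doteq\varepsilon_\zeta-\iota_\zeta$, and $\gamma_\zeta\gamma_{\zeta'}+\gamma_{\zeta'}\gamma_\zeta=-2g(\zeta,\zeta')$.

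Put $e\doteq\beta^{1/2}\dd\tau$ and give $\Lambda$ the Euclidean structure induced by $g+2e\otimes e$. Then $\gamma_e$ is symmetric with square $1$. For $\zeta\perp e$, the map $\gamma_\zeta$ is antisymmetric and anticommutes with $\gamma_e$, so $\gamma_e\gamma_\zeta$ is symmetric with square $|\zeta|^2$. The symbol of $\gamma_eD$ at $\lambda e+\zeta$ is $\lambda+\gamma_e\gamma_\zeta$, which is positive definite for $\lambda>|\zeta|$. Thus $\gamma_eD$ satisfies (i).

Along $\partial M$, the conditions $\tg u=0$ and $\nr u=0$ define the subbundles $\ker\varepsilon_{\nu^\flat}$ and $\ker\iota_{\nu^\flat}$. Since $\nu^\flat\perp e$ by Theorem \ref{Thm:AFS}, they are orthogonal complements and $\gamma_e$ preserves each of them. The invertible map $\gamma_{\nu^\flat}$ exchanges them. Hence both have half the rank and satisfy (ii) for $\gamma_eD$.

Choose a $1$-form $\xi$ equal to $f\nu^\flat$ along $\partial M$ and set $b\doteq\varepsilon_\xi+\iota_\xi$. As $b$ anticommutes with every $\gamma_\zeta$, the operator $q\doteq\Box-(D-b)^2=Db+bD-b^2$ has order zero. The equation $\Box u=\phi$ is equivalent to
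\begin{equation}\label{Eq:system}
(D-b)u-v=0\,,\qquad(D-b)v+qu=\phi\,.
\end{equation}
We have $\tg bu=f\nr u$ and $\nr bu=f\tg u$. So $\tg u=0$ implies $\tg v=\tg\delta u-f\nr u$, while $\nr u=0$ implies $\nr v=\nr\dd u-f\tg u$. The boundary condition therefore becomes $\tg u=\tg v=0$, resp.\ $\nr u=\nr v=0$. After multiplication by $\gamma_e$, the system \eqref{Eq:system} has principal part $\gamma_eD\oplus\gamma_eD$, and Theorem \ref{Thm:GM} provides a unique solution supported in $J^\pm(\supp\phi)$. Since the original problem does not mix degrees, uniqueness shows that $u$ has degree $k$. It also shows that $u$ is linear in $\phi$.
\end{proof}

We do not treat the full Dirichlet condition or the general self-adjoint relations of \cite[App.~A]{DDL}. Neither enters the results on the Maxwell operator.

\section{Poincar\'e--Lefschetz duality}\label{App:duality}

Only Subsection \ref{Sec:obs} relies on this appendix. We recall the de Rham form of a classical theorem, \emph{cf.}\ \cite{BT,Maunder}. Here $H$ denotes cohomology with respect to $\dd$.

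\begin{theorem}\label{Thm:PL}
Let $M$ be an oriented $m$-manifold with boundary which has a finite good cover. Then $\int_M\alpha\wedge\omega$ induces non-degenerate pairings on $H^k(\Omega_\tg)\times H^{m-k}(\Omega_\cc)$ and on $H^k(\Omega)\times H^{m-k}(\Omega_\cc\cap\Omega_\tg)$, for all $k$.
\end{theorem}

\begin{corollary}\label{Cor:duality}
For both boundary conditions and all $k$:
\begin{enumerate}[(a)]
\item a form in $\X^k$ which is orthogonal to $\Cur^k_\cc$ lies in $\dd\X^{k-1}$;
\item a form in $\X^k_\cc$ which is orthogonal to $\Cur^k$ lies in $\dd\X^{k-1}_\cc$.
\end{enumerate}
\end{corollary}

\begin{proof}
Testing against $\delta\phi$, with $\phi$ compactly supported in the interior, shows that the form is closed. The Hodge operator preserves supports and maps $\Cur$ onto the closed forms of $\Omega$ in the tangential case, and onto those of $\Omega_\tg$ in the normal case. By Theorem \ref{Thm:PL}, the class of the form in $H^k(\X)$, resp.\ $H^k(\X_\cc)$, vanishes.
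\end{proof}

\end{document}
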